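# Optimal protection against over-allocation in response-adaptive clinical trials: The divisor biased coin design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the probability of assigning too many patients to a treatment can decay under a response-adaptive design that converges to a prescribed target. For any number of treatments and any continuous positive target, we derive an explicit bound on the exponential rate of decay, valid for all designs that do not use the final sample size. We then introduce the divisor biased coin design, which attains the bound simultaneously for every treatment, every parameter value and all but countably many levels of over-allocation. For smooth targets the same design attains the Cramér–Rao bound for the allocation variance and has minimal asymptotic selection bias. The optimal rate is also found for every group of treatments, and we show that the rates of different groups cannot in general be attained together. For some widely used targets, no design achieves exponential decay.

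## 1. Introduction

A response-adaptive trial is justified by the allocation it is meant to produce, which usually reflects both the welfare of the participants and the precision of the final comparison. Since this target depends on unknown parameters, misleading early responses may drive the trial far away from it. The possibility of a large imbalance in the wrong direction is one of the main objections to adaptive randomization [13, 18], and it is usually assessed by simulation.

The optimality theory of these designs has concentrated on variances. Hu and Rosenberger [8] related power to the variability of the allocation, and Hu, Rosenberger and Zhang [9] obtained a Cramér–Rao bound for the latter. The doubly adaptive biased coin design (DBCD) [10] does not attain this bound, whereas the efficient randomized-adaptive design (ERADE) [11] and its multi-treatment versions [1, 20] do. Recently Zhang [21] constructed designs that are efficient and also have minimal asymptotic selection bias.

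These results describe deviations of order $\sqrt n$, while the ethical concern is about deviations involving a fixed fraction of the $n$ patients. Large deviations have been used to choose the target [2], and to study the regret of bandit algorithms, whose inferior arms receive a vanishing share of the observations [7, 15, 16]. Closest to our setting, Li and Wan [12] consider the probability of selecting a wrong alternative under procedures that converge to a given target, and show that this convergence can force its exponent to be zero. We are not aware of a large deviation counterpart of the bound of [9] for the allocation itself, nor of a design known to be optimal in this sense.

Our aim is to supply both. We find the best possible exponent for the probability of over-allocating a treatment, and we construct one randomized design that attains it for all treatments and parameter values at once. This design retains the two optimality properties obtained in [21]. The DBCD, the ERADE and the efficient DBCD of [21] do not in general attain the optimal exponent.

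Section 2 fixes the notation and Section 3 gives the lower bound. The design and its properties are presented in Section 4. Section 5 treats groups of treatments and stratified trials. Section 6 contains examples and comparisons, and Section 7 a short discussion. The longer proofs are in the Appendix.

## 2. The model and the target allocation

There are $K\ge2$ treatments, and responses are observed immediately. The $m$th patient assigned to treatment $k$ yields $Y_{k,m}$, and all these variables are independent. The $Y_{k,m}$, $m\ge1$, are the sufficient statistics of a regular minimal exponential family with mean $\theta_k\in\Theta_k$ and covariance $V_k$. Here $\Theta_k$ is the interior of the convex support. Put $\Theta=\prod_k\Theta_k$.

We write $d_k(\lambda_k,\theta_k)$ for the Kullback–Leibler divergence of the law with mean $\lambda_k$ from the law with mean $\theta_k$. As a function of $\lambda_k\in\Theta_k$, it is the Cramér transform of the latter law. In particular, it is convex and vanishes only at $\theta_k$.

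Let $\mathcal F_n$ be the history of the first $n$ patients. A *design* assigns patient $n+1$ according to an $\mathcal F_n$-measurable probability vector $\pi_n$. Unless otherwise stated, the rule does not depend on the final sample size, as is the case for the DBCD, the ERADE and the usual urn designs.

Let $N_n=(N_{n,1},\dots,N_{n,K})$ count the assignments. A *target* is a continuous map $\rho$ from $\Theta$ to the probability vectors with positive entries. A design *targets* $\rho$ if
$$N_n/n\to\rho(\lambda)\quad\text{in }P_\lambda\text{-probability, for every }\lambda\in\Theta .$$

As in [10], we fix initial guesses $a_k\in\Theta_k$ and use the estimators
$$\tilde\theta_{k,m}=\frac{a_k+\sum_{i\le m}Y_{k,i}}{m+1}\in\Theta_k,\qquad \hat\theta_{n,k}=\tilde\theta_{k,N_{n,k}},\qquad \hat\rho_n=\rho(\hat\theta_n).$$
We assume throughout that, for every $k$, $\theta_k$ and $\beta\in(0,1)$, there is a constant $C$ such that
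$$E_\theta\exp\{\beta(m+1)d_k(\tilde\theta_{k,m},\theta_k)\}\le C(m+1)^C,\qquad m\ge0. \tag{2.1}$$

**Proposition 2.1.** *Condition (2.1) holds for one-parameter families, for responses with finitely many values, and for normal responses with unknown mean and variance.*

*Proof.* See Appendix A.1. ∎

## 3. A lower bound for the risk of over-allocation

Fix the true parameter $\theta$. For a nonempty proper subset $S$ of the treatments, let $N_{n,S}=\sum_{k\in S}N_{n,k}$ and $\rho_S=\sum_{k\in S}\rho_k$. Define
$$D(\lambda)=\sum_{j=1}^K\rho_j(\lambda)\,d_j(\lambda_j,\theta_j)$$
and, for $x\in(0,1)$,
$$I_S(x)=x\inf_{\lambda:\,\rho_S(\lambda)>x}\frac{D(\lambda)}{\rho_S(\lambda)},\qquad J_S(x)=\inf_{\lambda:\,\rho_S(\lambda)>x}D(\lambda), \tag{3.1}$$
with $\inf\emptyset=\infty$. We write $I_k$ and $J_k$ when $S=\{k\}$.

Clearly $xJ_S(x)\le I_S(x)\le J_S(x)$. Since $I_S$ is nondecreasing, it equals its left limit $I_S(x-)$ at all but countably many $x$.

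**Theorem 3.1.** *Every design that targets $\rho$ satisfies*
$$\liminf_{n\to\infty}\frac1n\log P_\theta(N_{n,S}>nx)\ge-I_S(x). \tag{3.2}$$
*If the design is allowed to depend on the final sample size $n$, then (3.2) holds with $J_S$ in place of $I_S$.*

*Proof.* Take $\lambda$ with $\rho_S(\lambda)>x$, choose $s\in(x/\rho_S(\lambda),1)$, and put $t=\lfloor sn\rfloor$. Let $L_t$ be the log-likelihood ratio of $P_\lambda$ to $P_\theta$ on $\mathcal F_t$. The assignment probabilities cancel in $L_t$. Applying the strong law to the responses of each treatment therefore gives $L_t/t\to D(\lambda)$ in $P_\lambda$-probability.

Hence, for $\varepsilon>0$, the event
$$A_n=\{N_{t,S}>nx,\ L_t\le t(D(\lambda)+\varepsilon)\}$$
satisfies $P_\lambda(A_n)\to1$. Since $N_{n,S}\ge N_{t,S}$,
$$P_\theta(N_{n,S}>nx)\ge E_\lambda[e^{-L_t}\mathbf 1_{A_n}]\ge e^{-t(D(\lambda)+\varepsilon)}P_\lambda(A_n).$$
Let $n\to\infty$, then $\varepsilon\downarrow0$ and $s\downarrow x/\rho_S(\lambda)$, and optimize over $\lambda$. For the second statement, use the same argument with $t=n$. ∎

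**Remark 3.1.** The change of measure is that of Bahadur [3], and its use before the end of the experiment appears in the bandit literature [7, 15]. The factor $x/\rho_S(\lambda)$ reflects the fact that assignments cannot be undone. The data have to imitate $\lambda$ only until $nx$ patients have entered the group $S$.

Under mild conditions the two bounds coincide for small exponents.

**Proposition 3.1.** *Suppose that $\rho$ is locally Lipschitz and that $\rho_j\ge\kappa>0$ on $\Theta$ for all $j$. There is $c=c(\theta)>0$ such that $I_S(x)=J_S(x)$ whenever $x>\rho_S(\theta)$ and $I_S(x)<c$.*

*Proof.* Choose a closed ball $B\subset\Theta$, with center $\theta$ and radius $r$, on which the functions $\log(\rho_j/\rho_S)$ have Lipschitz constant at most $1/r$. By convexity, $\sum_jd_j(\lambda_j,\theta_j)\ge c_0>0$ outside $B$. Put $F=D/\rho_S$ and $c=\kappa^2c_0$. Then $xF\ge c$ outside $B$, so the infimum defining $I_S(x)$ may be restricted to $B$.

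Let $\lambda\in B$ satisfy $\rho_S(\lambda)>x$, and put $\lambda^s=\theta+s(\lambda-\theta)$. Convexity of the $d_j$ and the choice of $B$ give
$$F(\lambda^s)\le se^{1-s}F(\lambda)\le F(\lambda),\qquad0\le s\le1.$$
By continuity, there are points of this segment at which $\rho_S$ exceeds $x$ by an arbitrarily small amount. Thus $J_S(x)\le xF(\lambda)$, and so $J_S(x)\le I_S(x)$. ∎

## 4. The divisor biased coin design

Define the *load* of treatment $k$ and the minimal load by
$$u_{n,k}=\frac{N_{n,k}+1}{\hat\rho_{n,k}},\qquad u_n^*=\min_ju_{n,j}.$$
Since $\sum_j\hat\rho_{n,j}u_{n,j}=n+K$, we have
$$u_n^*\le n+K. \tag{4.1}$$

Let $b_n\ge0$ be a nondecreasing sequence of tolerances with $b_n=o(n)$. Treatment $k$ is *eligible* if $u_{n,k}\le u_n^*+b_n$, and $\mathcal E_n$ denotes the set of eligible treatments. The *divisor biased coin design* is
$$\pi_{n,k}=\frac{\hat\rho_{n,k}\mathbf 1\{k\in\mathcal E_n\}}{\sum_{j\in\mathcal E_n}\hat\rho_{n,j}}. \tag{4.2}$$

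**Remark 4.1.** For a constant target and $b_n=0$, rule (4.2) is the Jefferson–D'Hondt divisor method of apportionment [5]. For two treatments, a balanced target and a constant tolerance, it is the big stick design [17].

The analysis rests on the statistic
$$G_n=\sum_j(N_{n,j}+1)\,d_j(\hat\theta_{n,j},\theta_j).$$
Since $N_{n,j}+1\ge u_n^*\hat\rho_{n,j}$ for every $j$,
$$G_n\ge u_n^*D(\hat\theta_n). \tag{4.3}$$
This inequality is the reason for comparing counts and targets through their ratios.

**Lemma 4.1.** *For every $\beta\in(0,1)$ there is $C=C(\beta,\theta)$ such that, under any design,*
$$P_\theta\Big(\max_{t<n}G_t\ge y\Big)\le Cn^Ce^{-\beta y},\qquad n\ge1,\ y\ge0.$$

*Proof.* Let $W_j=\max_{0\le m<n}(m+1)d_j(\tilde\theta_{j,m},\theta_j)$. These variables are independent, and $\max_{t<n}G_t\le\sum_jW_j$. Bounding a maximum by a sum and using (2.1), we see that $E_\theta e^{\beta W_j}$ grows at most polynomially in $n$. Markov's inequality completes the proof. ∎

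**Theorem 4.1.** *Under the divisor biased coin design, for every $\theta\in\Theta$,*
$$\hat\theta_n\to\theta\quad\text{and}\quad N_n/n\to\rho(\theta)\qquad\text{a.s.} \tag{4.4}$$
*For every $\beta\in(0,1)$ there is $C=C(\beta,\theta)$ such that, for all $n\ge1$, all $k$ and all $x\in(0,1)$,*
$$P_\theta\{N_{n,k}>(n+K)x+b_n\}\le Cn^Ce^{-\beta nI_k(x)}. \tag{4.5}$$
*Consequently, whenever $I_k(x-)=I_k(x)$,*
$$\lim_{n\to\infty}\frac1n\log P_\theta(N_{n,k}>nx)=-I_k(x), \tag{4.6}$$
*and no design that targets $\rho$ has a larger exponent.*

*Proof.* We use a last passage time, as in the analyses of discontinuous allocation functions in [4, 11]. If $N_{n,k}\ge1$, let $t=t(n,k)<n$ be the last index such that patient $t+1$ receives treatment $k$. Then $k\in\mathcal E_t$, so
$$N_{n,k}=N_{t,k}+1=\hat\rho_{t,k}u_{t,k}\le\hat\rho_{t,k}u_t^*+b_n. \tag{4.7}$$

Almost surely, each $\hat\theta_{n,j}$ converges in $\Theta_j$: it tends to $\theta_j$ if $N_{n,j}\to\infty$, and it is eventually constant otherwise. Hence $\hat\rho_n$ converges to a vector with positive entries.

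If some count were bounded, then $u_n^*$ would be bounded, and (4.7) would give $n=\sum_kN_{n,k}=O(1+b_n)$. This is impossible. Thus all counts diverge, $\hat\theta_n\to\theta$ and $t(n,k)\to\infty$. By (4.1) and (4.7), $\limsup N_{n,k}/n\le\rho_k(\theta)$ for every $k$. Since the proportions sum to one, (4.4) follows.

Now suppose that $N_{n,k}>(n+K)x+b_n$. By (4.7),
$$\hat\rho_{t,k}u_t^*>(n+K)x.$$
Together with (4.1), this implies $\rho_k(\hat\theta_t)>x$. So $\hat\theta_t$ belongs to the set over which the infimum in (3.1) is taken, and (4.3) gives
$$G_t\ge\hat\rho_{t,k}u_t^*\,\frac{D(\hat\theta_t)}{\rho_k(\hat\theta_t)}\ge(n+K)I_k(x).$$
Lemma 4.1 yields (4.5). If $I_k(x)=\infty$, the same argument shows that the event in (4.5) is empty.

Finally, for $x'<x$ we have $nx>(n+K)x'+b_n$ for large $n$. Apply (4.5) at $x'$, and let $\beta\uparrow1$ and $x'\uparrow x$. This gives
$$\limsup_{n\to\infty}\frac1n\log P_\theta(N_{n,k}>nx)\le-I_k(x-),$$
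and Theorem 3.1 supplies the matching lower bound. ∎

**Remark 4.2.** The exponent of a finite union is the smallest of the individual exponents. Hence the design is also optimal for the event that $N_{n,k}>nx_k$ for some $k$, provided that each $x_k$ is a continuity point of $I_k$. For $K=2$, this includes the two-sided deviation $|N_{n,1}/n-\rho_1(\theta)|>\varepsilon$. In the range covered by Proposition 3.1, the design is optimal even among rules that know $n$ in advance.

We next consider variability and randomness. Let $H_j=\partial\rho/\partial\theta_j$ and
$$\Sigma=\sum_j\rho_j(\theta)^{-1}H_jV_jH_j^{\mathsf T}.$$
This is the lower bound of [9] for the asymptotic covariance of the allocation proportions.

The selection bias is the largest expected fraction of correctly guessed assignments, namely $n^{-1}\sum_{t<n}E_\theta\max_k\pi_{t,k}$. It is at least $\max_kE_\theta N_{n,k}/n$. Its limit under a design that targets $\rho$ therefore cannot be smaller than $\max_k\rho_k(\theta)$; see also [21].

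**Theorem 4.2.** *Let $\rho$ be twice continuously differentiable near $\theta$, and let $b_n=n^\gamma$ with $0<\gamma<1/2$. Under the divisor biased coin design,*
$$\sqrt n\,\{N_n/n-\rho(\theta)\}\to N(0,\Sigma)\qquad\text{in law},$$
*and*
$$\frac1n\,\#\{t<n:\pi_t\ne\hat\rho_t\}\to0\qquad\text{a.s.} \tag{4.8}$$
*In particular, the selection bias converges to $\max_k\rho_k(\theta)$.*

*Proof.* See Appendix A.2. ∎

## 5. Groups of treatments and stratified trials

### 5.1. Groups of treatments

With three or more treatments, one may wish to limit the share of a whole group. Under-allocation of a single treatment is a special case, since it is over-allocation of all the others.

**Theorem 5.1.**

(i) *Let $\rho$ be locally Lipschitz. For every nonempty proper subset $S$, there is a design that targets $\rho$ and satisfies*
$$\lim_{n\to\infty}\frac1n\log P_\theta(N_{n,S}>nx)=-I_S(x)$$
*for all $\theta$ and all $x$ with $I_S(x-)=I_S(x)$.*

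(ii) *There is a smooth target for three normal treatments for which no design has this property for both $S=\{1,2\}$ and $S=\{1,3\}$.*

*Proof.* See Appendix A.3. ∎

Thus Theorem 3.1 is sharp for each group separately, but the simultaneous optimality of Theorem 4.1 cannot be extended to all groups.

### 5.2. Stratified trials

Suppose that patients fall independently into finitely many strata, at least two. Each stratum has its own freely varying parameter and a target depending only on that parameter. We now allow any design, possibly using the information from all strata, whose within-stratum proportions converge in probability to the targets for all parameter values and all positive stratum probabilities.

Fix a stratum of probability $p$. Let $N_n'$ be its size, let $N'_{n,k}$ count its assignments to $k$, and compute $I_k$ from its own model and target.

**Corollary 5.1.** *If $I_k(x-)=I_k(x)<\infty$, then every such design satisfies*
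$$\liminf_{n\to\infty}\frac1n\log P(N'_{n,k}>xN'_n)\ge\log\{1-p+pe^{-I_k(x)}\}.$$
*When (4.2) is run separately in each stratum, the limit exists and equals the right-hand side.*

*Proof.* Write $\mathrm{kl}$ for the Bernoulli divergence, and take $\lambda$ and $s$ as in the proof of Theorem 3.1. Change the probability of the stratum to $q\in(0,1)$ for all $n$ patients, rescaling the other probabilities proportionally. Change its response parameter to $\lambda$ during the first $\lfloor sn\rfloor$ steps only.

Under the new law, the event has probability tending to one. The log-likelihood ratio divided by $n$ converges in probability to $\mathrm{kl}(q,p)+qsD(\lambda)$. The lower bound follows as before, since
$$\inf_{0<q<1}\{\mathrm{kl}(q,p)+qI\}=-\log(1-p+pe^{-I}).$$

For the stratified design, (4.6) shows that for each $\varepsilon>0$ the conditional probability of the event given $N_n'=m$ is at most $C_\varepsilon e^{-m(I_k(x)-\varepsilon)}$, for all $m$. Average over the binomial law of $N'_n$ and let $\varepsilon\downarrow0$. ∎

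## 6. Examples and comparisons

### 6.1. Example: the urn target

Consider two treatments with success probabilities $p_k=1-q_k$. Let $\rho_1=q_2/(q_1+q_2)$, the limiting allocation of the randomized play-the-winner rule [19].

The parameters at which the target equals $y$ have failure probabilities $f/y$ and $f/(1-y)$, with $0<f<\min(y,1-y)$. The infimum of $D$ over these parameters is
$$h(y)=\inf_f\Big\{y\,\mathrm{kl}\Big(\frac fy,q_1\Big)+(1-y)\,\mathrm{kl}\Big(\frac f{1-y},q_2\Big)\Big\}.$$
The expression in braces is jointly convex in $(y,f)$, so $h$ is convex. It vanishes at $\rho_1(\theta)$, and hence $h(y)/y$ is nondecreasing beyond that point. It follows that
$$I_1(x)=J_1(x)=h(x),\qquad\rho_1(\theta)<x<1.$$
For this target, therefore, the divisor design is optimal at every level, even among rules that know $n$.

### 6.2. Example: targets that admit no exponential decay

For binary responses, consider the target of Rosenberger et al. [14],
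$$\rho_1=\frac{\sqrt{p_1}}{\sqrt{p_1}+\sqrt{p_2}}. \tag{6.1}$$
Along $\lambda=(p_1,\varepsilon)$ with $\varepsilon\downarrow0$, we have $\rho_1(\lambda)\to1$ and $D(\lambda)\to0$. Thus $J_1\equiv0$.

By Theorem 3.1, no design that targets (6.1) can make it exponentially unlikely that more than 99% of the patients receive the worse treatment. The same argument applies to the Neyman target for binary responses. Letting $\lambda_2\to-\infty$, it also applies to the target $\Phi((\theta_1-\theta_2)/T)$ of [6] for normal responses. This is the analogue, for allocations, of the collapse of selection exponents found in [12].

For the divisor design, the subexponential rate can be found exactly.

**Proposition 6.1.** *Under (4.2) with target (6.1), for $\rho_1(\theta)<x<1$,*
$$\lim_{n\to\infty}n^{-2/3}\log P_\theta(N_{n,1}>nx)=\Big(\frac{a_2x^2}{p_1}\Big)^{1/3}\log(1-p_2).$$

*Proof.* See Appendix A.4. ∎

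We do not claim that this subexponential rate is optimal. Truncating the target away from zero and one restores exponential decay, because $D$ is then bounded away from zero outside every neighborhood of $\theta$.

### 6.3. Comparison with other designs

**Proposition 6.2.** *Consider a design with an initial stage of fixed length that assigns every treatment at least once. Suppose that afterwards $\pi_{n,j}\ge g_j(N_n/n,\hat\rho_n)$, where the $g_j$ are continuous and positive on pairs of positive probability vectors. For every $\lambda\in\Theta$ and every positive probability vector $z$ with $z_k\ge x$,*
$$\liminf_{n\to\infty}\frac1n\log P_\theta(N_{n,k}>nx)\ge-\frac{x}{z_k}\sum_jz_j\Big\{d_j(\lambda_j,\theta_j)+\log\frac{z_j}{g_j(z,\rho(\lambda))}\Big\}. \tag{6.2}$$

*Proof.* By continuity we may assume $z_k>x$. Let $Q$ be the law of the trial with parameter $\lambda$, the same initial stage, and independent assignments with probabilities $z$ thereafter. Under $Q$, almost surely $N_t/t\to z$ and $\hat\theta_t\to\lambda$.

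Hence the upper limit of $t^{-1}\log(dQ/dP_\theta)|_{\mathcal F_t}$ is $Q$-almost surely at most the sum in (6.2). Now repeat the proof of Theorem 3.1 with $Q$ in place of $P_\lambda$ and $s\in(x/z_k,1)$. ∎

Proposition 6.2 has the following consequences.

- **DBCD.** The allocation function proposed in [10] is smooth and satisfies $g(z,z)=z$. Let $\rho$ be locally Lipschitz, and suppose that $I_k(x)=xD(\lambda^*)/\rho_k(\lambda^*)>0$ for some $\lambda^*$ with $\rho_k(\lambda^*)\ge x$. Take $z=\rho(\lambda^*)$ and $\lambda=\lambda^*+\varepsilon(\theta-\lambda^*)$. The sum in (6.2) is at most $(1-\varepsilon)D(\lambda^*)+O(\varepsilon^2)$. So the DBCD is strictly suboptimal at every such level.
- **ERADE.** With randomization parameter $\alpha\in(0,1)$, one may take $g_j(z,v)=\alpha v_j$. In the example of Section 6.1, let $p_1=p_2=1/5$ and $\alpha=2/3$. As $x\uparrow1$, the optimal exponent tends to $\log5$, while (6.2) with $\lambda=\theta$ bounds the exponent of the ERADE by $\log3+o(1)$.
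- **Efficient DBCD.** The allocation function of the efficient DBCD of [21] is continuous and positive, so its exponent is finite at every $x<1$. The optimal exponent is infinite when $x>\sup_\lambda\rho_k(\lambda)$. Hence this design is not optimal at all levels for any target bounded away from zero.

## 7. Discussion

For a smooth target, minimal asymptotic variance, minimal asymptotic selection bias and the fastest exponential decay of the risk of over-allocating each treatment can be achieved by one design. The remaining risk, measured by $I_k$, is a property of the target and the response model. It can therefore be computed before the trial and used to compare targets or to choose a truncation.

The optimality statements are asymptotic, and they do not identify the best tolerance $b_n$ for a given sample size. Delayed responses are not covered. Neither are stratum-specific targets that depend on the parameters of other strata, for which the counts needed in (4.3) are not all under the control of the experimenter.

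## Appendix

### A.1. Proof of Proposition 2.1

Drop the treatment index. Let $\Lambda^*$ be the Cramér transform of the response and $\bar Y_m$ the sample mean. The case $m=0$ is trivial. For $m\ge1$, convexity gives
$$(m+1)d(\tilde\theta_m,\theta)\le d(a,\theta)+m\Lambda^*(\bar Y_m).$$

In dimension one, the Chernoff bound on each side of $\theta$ gives $P\{m\Lambda^*(\bar Y_m)>y\}\le2e^{-y}$. Hence $Ee^{\beta m\Lambda^*(\bar Y_m)}\le2/(1-\beta)$.

If the response takes $r$ values, then $\bar Y_m$ takes at most $(m+1)^r$ values. Each value $v$ has probability at most $e^{-m\Lambda^*(v)}$. Hence $Ee^{m\Lambda^*(\bar Y_m)}\le(m+1)^r$.

In the normal case $Y=(Z,Z^2)$, and after an affine transformation we may take $Z$ standard. For $m\ge2$,
$$2m\Lambda^*(\bar Y_m)=U+V-m-m\log(V/m),$$
where $U\sim\chi^2_1$ and $V\sim\chi^2_{m-1}$ are independent. If $\nu=\{(1-\beta)m-1\}/2>0$, direct integration gives
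$$Ee^{\beta m\Lambda^*(\bar Y_m)}=(1-\beta)^{-\nu-1/2}\Big(\frac m{2e}\Big)^{\beta m/2}\frac{\Gamma(\nu)}{\Gamma((m-1)/2)}.$$
By Stirling's formula, this converges to $(1-\beta)^{-1}$.

It remains to check finiteness for the finitely many other values of $m$. Let $\tilde\mu$ and $\tilde\sigma^2$ be the mean and variance corresponding to $\tilde\theta_m$, so that
$$2d(\tilde\theta_m,\theta)=\tilde\mu^2+\tilde\sigma^2-1-\log\tilde\sigma^2.$$
We have $\tilde\sigma^2\ge\sigma_0^2/(m+1)$, where $\sigma_0^2>0$ is the variance corresponding to $a$. Also, $(m+1)(\tilde\mu^2+\tilde\sigma^2)$ is a constant plus a $\chi_m^2$ variable. The expectation in (2.1) is therefore finite. ∎

### A.2. Proof of Theorem 4.2

Write $\rho=\rho(\theta)$. The symbols $O$ and $o$ refer to almost sure bounds. Define the martingales
$$T_{n,j}=\sum_{i\le N_{n,j}}(Y_{j,i}-\theta_j),\qquad M_n=\sum_j\rho_j^{-1}H_jT_{n,j}.$$
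Their increments have bounded conditional second moments. The coordinates of $M_n$ sum to zero, because those of the target sum to one.

*Asymptotic normality.* By (4.4) and the law of the iterated logarithm, $\hat\theta_n-\theta=O(\sqrt{\log n/n})$. With $t=t(n,k)$, inequalities (4.1) and (4.7) give
$$N_{n,k}-n\rho_k\le t(\hat\rho_{t,k}-\rho_k)+K+b_n. \tag{A.1}$$
The left-hand sides sum to zero, so $N_n-n\rho=O(\sqrt{n\log n})$. Since
$$\hat\theta_{n,j}-\theta_j=\frac{T_{n,j}+a_j-\theta_j}{N_{n,j}+1},$$
a Taylor expansion yields
$$n(\hat\rho_n-\rho)=M_n+O(\log n). \tag{A.2}$$

The identity $N_{t,k}=N_{n,k}-1$ and (4.4) imply $t/n\to1$ almost surely. Doob's inequality on the intervals $[(1-\varepsilon)n,n]$, followed by $\varepsilon\downarrow0$, then gives $M_t-M_n=o_P(\sqrt n)$.

Put $\Delta_n=N_n-n\rho-M_n$. By (A.1) and (A.2), the positive part of each coordinate of $\Delta_n$ is $o_P(\sqrt n)$. The coordinates sum to zero, so $\Delta_n=o_P(\sqrt n)$.

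By (4.4) and Kolmogorov's inequality, $T_{n,j}$ differs by $o_P(\sqrt n)$ from the sum of the first $\lfloor n\rho_j\rfloor$ centered responses to treatment $j$. These sums are independent, and thus $M_n/\sqrt n\to N(0,\Sigma)$ in law.

*Randomness.* Let $R_n=\max_ku_{n,k}-u_n^*$. Since $\sum_k\hat\rho_{n,k}u_{n,k}=n+K$, we have $|u_{n,k}-n|\le R_n+K$. By (A.2), $\Delta_{n,k}=\hat\rho_{n,k}(u_{n,k}-n)+O(\log n)$, and therefore
$$\Delta_{n,k}/\rho_k=u_{n,k}-n+o(R_n+b_n). \tag{A.3}$$

Use the inner product $\langle v,w\rangle=\sum_kv_kw_k/\rho_k$, and set $Q_n=(\|\Delta_n\|^2+b_n^2)^{1/2}$ for $n\ge1$. By (A.3), there is $c_1>0$ such that eventually
$$c_1(R_n+b_n)\le Q_n\le2(R_n+b_n). \tag{A.4}$$

If all treatments are eligible, then $\pi_n=\hat\rho_n$. Otherwise $R_n>b_n$, and
$$\sum_ku_{n,k}(\pi_{n,k}-\hat\rho_{n,k})=-\frac{\sum_{j\in\mathcal E_n}\sum_{l\notin\mathcal E_n}\hat\rho_{n,j}\hat\rho_{n,l}(u_{n,l}-u_{n,j})}{\sum_{j\in\mathcal E_n}\hat\rho_{n,j}}\le-R_n\min_k\hat\rho_{n,k}^2 .$$
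Indeed, all the differences in the double sum are positive, and one of them equals $R_n$. Combining this with (A.3), (A.4) and $\hat\rho_n\to\rho$, we obtain
$$\frac{\langle\Delta_n,\pi_n-\rho\rangle}{Q_n}\le-c_2\mathbf 1\{\pi_n\ne\hat\rho_n\}+o(1),\qquad c_2=\tfrac14\min_k\rho_k^2. \tag{A.5}$$

The increment $\eta_n=\Delta_{n+1}-\Delta_n$ has conditional mean $\pi_n-\rho$ and bounded conditional second moment. By the triangle inequality and concavity of the square root,
$$Q_{n+1}-Q_n\le b_{n+1}-b_n+\frac{\langle\Delta_n,\eta_n\rangle}{Q_n}+\frac{\|\eta_n\|^2}{2b_n}. \tag{A.6}$$

Sum (A.6) over $1\le n\le m$. The martingale differences $\langle\Delta_n,\eta_n-\pi_n+\rho\rangle/Q_n$ have bounded second moments, so their sum is $o(m)$. Also $\sum_nE\|\eta_n\|^2/(nb_n)<\infty$, so Kronecker's lemma shows that the last terms of (A.6) sum to $o(m)$. By (A.5),
$$0\le Q_{m+1}\le-c_2\,\#\{1\le n\le m:\pi_n\ne\hat\rho_n\}+o(m).$$
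This proves (4.8). The statement on selection bias follows by bounded convergence. ∎

### A.3. Proof of Theorem 5.1

(i) Put $c_n=1+n^{3/4}$, and call step $n$ *open* if
$$N_{n,S}+1\le\hat\rho_{n,S}u_n^*+c_n.$$
At an open step, assign a treatment of minimal load. At any other step, assign a treatment of minimal load among those outside $S$.

The last assignment to $S$ before time $n$ occurs at an open step $t$. Hence $N_{n,S}\le\hat\rho_{t,S}u_t^*+c_n$, which is the analogue of (4.7). The proof of Theorem 4.1 then gives the upper bound $-I_S(x-)$. By Theorem 3.1, it remains only to show that the design targets $\rho$.

As before, $\hat\rho_n$ converges almost surely to a positive vector. Every assigned treatment has minimal load in its own group, either $S$ or its complement. So if one treatment is assigned finitely often, all counts in its group are bounded.

If that group is $S$, all late steps are open because $c_n\to\infty$. If it is the complement, all late assignments go to $S$, so the steps are again open. In both cases the late assignments have the minimal load $u_n^*$, which is bounded. Then all counts are bounded, a contradiction. Thus all counts diverge, $u_n^*\to\infty$ and $\hat\rho_n\to\rho(\theta)$.

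Fix $k\in S$ and let $t=t(n,k)$, so that $N_{n,k}=\hat\rho_{t,k}u_t^*$. From time $t$ onward, each count is at least $u_t^*\min_j\hat\rho_{t,j}-1$. The law of the iterated logarithm and the Lipschitz condition give
$$\sup_{s\ge t}|\hat\rho_s-\rho(\theta)|=O\big((u_t^*)^{-1/3}\big)\qquad\text{a.s.}$$
Since counts do not decrease, $u_n^*\ge u_t^*\min_j(\hat\rho_{t,j}/\hat\rho_{n,j})$. Using (4.1), we conclude that
$$N_{n,k}\le\hat\rho_{n,k}u_n^*+O(n^{2/3}).$$

Summing over $k\in S$ shows that all late steps are open. Hence (4.7), with zero tolerance, eventually holds for every treatment. The convergence $N_n/n\to\rho(\theta)$ follows as in Theorem 4.1.

(ii) Take normal responses with unit variance and $\theta=(0,0,0)$. Let $r$ be smooth and nondecreasing, equal to $1/3$ on $(-\infty,1]$ and to $9/10$ on $[1.1,\infty)$. Define
$$\rho(\lambda)=\Big(r(\lambda_2),\ \frac{1-r(\lambda_2)}2,\ \frac{1-r(\lambda_2)}2\Big).$$
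Let $y\in(1/3,2/5)$ and $x=(1+y)/2$.

For $S=\{1,2\}$ or $\{1,3\}$, the condition $\rho_S(\lambda)>x$ forces $\lambda_2>1$. Then
$$\frac{D(\lambda)}{\rho_S(\lambda)}\ge\frac{1-r(\lambda_2)}{2\{1+r(\lambda_2)\}}\ge\frac1{38},$$
so $I_S(x)\ge x/38>1/57$. On the other hand, the choice $\lambda=(0,1.1,0)$ gives
$$I_1(y)\le\frac{0.4}{0.9}\cdot0.05\cdot\frac{1.1^2}2<\frac1{70}.$$

Since $N_{n,\{1,2\}}+N_{n,\{1,3\}}=n+N_{n,1}$,
$$P_\theta(N_{n,\{1,2\}}>nx)+P_\theta(N_{n,\{1,3\}}>nx)\ge P_\theta(N_{n,1}>ny).$$
By Theorem 3.1, the right-hand side is at least $e^{-n/70}$ for large $n$ under any design that targets $\rho$. The two probabilities on the left therefore cannot both have exponents larger than $1/57$. This holds for every $x\in(2/3,7/10)$, and in particular at the continuity points in that interval. ∎

### A.4. Proof of Proposition 6.1

*Upper bound.* Fix $x'\in(\rho_1(\theta),x)$. Suppose that $n$ is large and $N_{n,1}>nx$. Let $t=t(n,1)$, and write $\hat p_j=\hat\theta_{t,j}$. By (4.7), $\hat\rho_{t,1}u_t^*>(n+2)x'$. Consequently,
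$$\hat\rho_{t,1}>x',\qquad N_{t,1}+1\ge nx',\qquad N_{t,2}+1\ge nx'\sqrt{\hat p_2/\hat p_1}. \tag{A.7}$$

Choose $\eta\in(0,p_2/2)$ so small that $\rho_1(\lambda)\le x'$ whenever $\max_j|\lambda_j-p_j|\le\eta$. There are three cases.

- If $|\hat p_1-p_1|>\eta$, then $G_t\ge cn$ for a constant $c>0$.
- If $|\hat p_1-p_1|\le\eta$ and $\hat p_2\ge\eta$, then (A.7) gives $|\hat p_2-p_2|>\eta$ and $N_{t,2}+1\ge nx'\sqrt\eta$. Again $G_t\ge cn$.
- If $|\hat p_1-p_1|\le\eta$ and $\hat p_2<\eta$, combine (A.7) with $\hat p_2\ge a_2/(N_{t,2}+1)$. This gives
$$G_t\ge\Big(\frac{a_2x'^2n^2}{p_1+\eta}\Big)^{1/3}\mathrm{kl}(\eta,p_2).$$

For large $n$, the last inequality therefore holds in all three cases. Apply Lemma 4.1, and let $\beta\uparrow1$, $\eta\downarrow0$ and $x'\uparrow x$.

*Lower bound.* Fix $\varepsilon>0$ and put $m=\lceil(1+\varepsilon)(a_2x^2n^2/p_1)^{1/3}\rceil$. Let
$$Z_n=\max_{0\le l\le nx}\frac{l+1+b_n}{\sqrt{\tilde\theta_{1,l}}}.$$
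The estimates $\tilde\theta_{1,l}$ are positive and converge to $p_1$, so $Z_n/n\to x/\sqrt{p_1}$ almost surely. Hence the event
$$B_n=\{Z_n<(m+1)^{3/2}/\sqrt{a_2}\}$$
has probability tending to one. It is independent of the event $B_n'$ that the first $m$ responses to treatment 2 are failures.

Suppose that $B_n\cap B_n'$ occurs and that $N_{n,1}\le nx$. For large $n$ we have $n(1-x)>m$, so treatment 2 is eligible at some step $t<n$ with $N_{t,2}=m$. At that step $\hat\theta_{t,2}=a_2/(m+1)$ and $u_{t,2}\le u_{t,1}+b_n$. Multiplying the last inequality by $\hat\rho_{t,1}/\sqrt{\hat\theta_{t,1}}$ gives
$$\frac{(m+1)^{3/2}}{\sqrt{a_2}}\le\frac{N_{t,1}+1+b_n}{\sqrt{\hat\theta_{t,1}}}\le Z_n,$$
contrary to $B_n$. Therefore, for large $n$,
$$P_\theta(N_{n,1}>nx)\ge(1-p_2)^mP_\theta(B_n).$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. ∎
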